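\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\p}{\partial}
\newcommand{\dpr}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Kerr frequency combs near the dnoidal wave]
{A short proof of the existence and stability of Kerr frequency combs near the dnoidal wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35B35, 35P05}
\keywords{Lugiato-Lefever equation, frequency combs, dnoidal waves, spectral stability}

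\begin{abstract}
Hakkaev, Stanislavova and Stefanov showed that, for small pumping $h$ and damping $\al=\al_0h$, two branches of steady states of the Lugiato-Lefever equation bifurcate from each dnoidal wave of the cubic NLS. Exactly one branch is spectrally stable, and its spectrum consists of $0$, $-2\al$ and points on the line $\Re\lambda=-\al$. We give a short, self-contained proof of these results, including the expansions of the waves and of the unstable eigenvalue. The four critical eigenvalues are read off from two exact identities, supplied by translations and phase rotations. The proof uses no instability index theory, no expansion of eigenfunctions and no elliptic integrals.
\end{abstract}

\maketitle

\section{Introduction}

A Kerr resonator driven by a continuous wave laser can emit a frequency comb, a signal made of many equally spaced spectral lines. The standard model for this effect is the Lugiato-Lefever equation \cite{LL}. In the normalization of \cite{HSS}, it reads
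\begin{equation}\label{LL}
iu_t+u_{xx}-u+2|u|^2u=-i\al u-h,\qquad -T\le x\le T,
\end{equation}
with periodic boundary conditions, damping $\al>0$ and pumping $h>0$. Combs correspond to steady states $u=\vp(x)$, that is, to periodic solutions of
\begin{equation}\label{profile}
F(\vp)=i\al\vp+h,\qquad\text{where}\quad F(u):=-u''+u-2|u|^2u .
\end{equation}

Steady states that bifurcate from constants are studied in \cite{MOT,MR,DH}. Those near the dnoidal waves of the NLS were examined by asymptotic and numerical methods in \cite{SAK}. Hakkaev, Stanislavova and Stefanov \cite{HSS} constructed them and decided their spectral stability under perturbations of the same period. Nonlinear stability of the spectrally stable ones is proved in \cite{SS}. Bengel \cite{B} obtained the corresponding results for solitons on the line, and Bengel and de Rijk extended them to multi-soliton combs \cite{BR1} and to periodic forcing \cite{BR2}. The spectral analysis in \cite{HSS,B,BR2} has two parts: a perturbation calculation for the small eigenvalues, and the Krein index formula of \cite{KKS} for the remaining ones.

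The purpose of this note is to prove the two main theorems of \cite{HSS} by a shorter and more elementary route.

\subsection{The dnoidal wave and the range of the parameters}
Fix $\kappa\in(0,1)$ and let
$$
\vp_0(x)=\beta\dn(\beta x,\kappa),\qquad \beta=(2-\kappa^2)^{-1/2},\qquad T=K(\kappa)/\beta .
$$
We only use the following facts. The function $\vp_0$ is positive, even and $2T$-periodic, $\vp_0'<0$ on $(0,T)$, and
\begin{equation}\label{ode}
\vp_0''=\vp_0-2\vp_0^3,\qquad (\vp_0')^2=\vp_0^2-\vp_0^4-c,\qquad 0<c<\tfrac14 .
\end{equation}

Throughout, $L^2$ and $H^k$ are spaces of complex-valued $2T$-periodic functions. We treat them as \emph{real} spaces, with $\dpr{u}{v}=\Re\int_{-T}^Tu\bar v\,dx$ and $\|u\|^2=\dpr uu$. Since $\dpr{F(u)}{iu}=0$, pairing \eqref{profile} with $i\vp$ gives the balance law
\begin{equation}\label{balance}
\al\|\vp\|^2=h\int_{-T}^T\Im\vp\,dx .
\end{equation}
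As observed in \cite{HSS}, this forces $\al=O(h)$ for waves of size one. We therefore take $\al=\al_0h$.

\subsection{Main results}
Introduce the operators
$$
L_+=-\p_x^2+1-6\vp_0^2,\qquad L_-=-\p_x^2+1-2\vp_0^2 ,
$$
and let $L_\pm^{-1}$ be their inverses on the orthogonal complements of their kernels. By Proposition \ref{prop:spec} below, these kernels are spanned by $\vp_0'$ and $\vp_0$, respectively.

\begin{theorem}[\cite{HSS}]\label{thm:ex}
Let $0<\al_0<\dpr{1}{\vp_0}/\|\vp_0\|^2$. With either choice of sign, put
$$
\si_0=\pm\sqrt{\frac{\dpr{1}{\vp_0}^2}{\|\vp_0\|^4}-\al_0^2},\qquad
a_0=\si_0\frac{\|\vp_0\|^2}{\dpr{1}{\vp_0}},\qquad
b_0=\al_0\frac{\|\vp_0\|^2}{\dpr{1}{\vp_0}} .
$$
There is $h_0>0$ such that, for $0<h<h_0$ and $\al=\al_0h$, equation \eqref{profile} has an even solution $\vp_\al=\vp_{\al,1}+i\vp_{\al,2}$ with
\begin{align}
\vp_{\al,1}&=\Big(a_0+\frac{b_0}{2}hD_2^0\Big)\vp_0+h\Psi_1^0+O(h^2),\label{exp1}\\
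\vp_{\al,2}&=\Big(b_0-\frac{a_0}{2}hD_2^0\Big)\vp_0+h\Psi_2^0+O(h^2)\label{exp2}
\end{align}
in $H^2$. Here
\begin{align*}
D_2^0&=8\,\frac{\dpr{\vp_0^2L_+^{-1}[1]}{L_-^{-1}[b_0-\al_0\vp_0]}}{\dpr{1}{\vp_0}},\\
\Psi_1^0&=a_0^2L_+^{-1}[1]+b_0L_-^{-1}[b_0-\al_0\vp_0],\\
\Psi_2^0&=a_0b_0L_+^{-1}[1]-a_0L_-^{-1}[b_0-\al_0\vp_0],
\end{align*}
and $\Psi_1^0,\Psi_2^0\perp\vp_0$.
\end{theorem}

The linearization of \eqref{LL} at $\vp_\al$ is $v_t=(\cj\cl_h-\al)v$, where $\cl_h=F'(\vp_\al)$ and $\cj$ is multiplication by $-i$; see Section \ref{sec:lin}. The wave is called spectrally stable if $\cj\cl_h-\al$ has no spectrum in the open right half-plane.

\begin{theorem}[\cite{HSS}]\label{thm:st}
For $h_0$ small enough, the wave $\vp_\al$ of Theorem \ref{thm:ex} is spectrally stable if and only if $\si_0<0$. For both signs of $\si_0$, the numbers $0$ and $-2\al$ are algebraically simple eigenvalues of $\cj\cl_h-\al$. Moreover:
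\begin{enumerate}
\item If $\si_0<0$, then
$$
\si(\cj\cl_h-\al)\subset\{0\}\cup\{-2\al\}\cup\{\lambda:\Re\lambda=-\al\}.
$$
\item If $\si_0>0$, then the spectrum outside this set consists of two simple real eigenvalues
$$
\lambda_\pm=\pm\mu_0\sqrt h-\al+O(h^{3/2}),\qquad
\mu_0=\sqrt{\frac{\si_0\|\vp_0\|^2}{-\dpr{L_+^{-1}\vp_0}{\vp_0}}}>0 .
$$
In particular, $\lambda_+=\mu_0\sqrt h+O(h)$ is the only unstable eigenvalue.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The definition of $b_0$ says that $b_0-\al_0\vp_0\perp\vp_0$, so the formulas in Theorem \ref{thm:ex} make sense. Splitting each remainder into a multiple of $\vp_0$ and a part orthogonal to $\vp_0$ gives the expansions as displayed in \cite{HSS}.
\item The statement in \cite{HSS} writes $\cj\cl_h$ for the full linearized operator, which is $\cj\cl_h-\al$ here. The simplicity of the eigenvalues and the error term $O(h^{3/2})$ are small additions that come with the proof.
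\end{enumerate}

Three things shorten the argument. First, the required properties of $L_+$ follow by applying it to a few explicit functions and using the Cauchy-Schwarz inequality. This replaces the elliptic integrals, computer algebra and plots in the appendix of \cite{HSS}. Second, after a phase rotation and a division by $h$, the profile equation is solved by one application of the implicit function theorem, and $D_2^0$ comes from \eqref{balance}. Third, in each parity class the critical eigenvalues live on a plane on which the square of $\cj\cl_h$ is a real scalar. The identities \eqref{sym} determine this scalar, using only the leading term of the wave. On the complementary spectral subspace the energy is positive, so there is nothing to count.

Several ingredients are borrowed. The ansatz with a free phase is that of \cite{B}. The first identity in \eqref{sym} is used in \cite{HSS,B}, and the second is the damped form of a relation used in \cite{HSS} for $\al=0$. The eigenfunctions of $L_+$ below are classical Lam\'e polynomials, and the conclusions of Proposition \ref{prop:spec} are known; see \cite{A,GLT,HSS}. Positivity of the energy on the symplectic complement of the generalized kernel goes back to Weinstein \cite{W}. That eigenvalues with definite energy stay on the imaginary axis is Krein's principle; see \cite{M}. We prove all of these facts in the form needed. The only results assumed are the implicit function theorem, Sturm's oscillation theorem and the basic properties of Riesz projections.

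\section{Preliminaries}

\subsection{Spectral properties of $L_\pm$}
In this subsection all functions are real-valued.

\begin{proposition}\label{prop:spec}
The operators $L_\pm$ have the following properties.
\begin{enumerate}
\item[(a)] $L_-\ge0$ and $\Ker L_-=\spn[\vp_0]$.
\item[(b)] On odd functions, $L_+\ge0$ with kernel $\spn[\vp_0']$. On even functions, $L_+$ is invertible and has exactly one negative eigenvalue, which is simple.
\item[(c)] $\dpr{L_+^{-1}[1]}{\vp_0}=0$.
\item[(d)] $\dpr{L_+^{-1}\vp_0}{\vp_0}<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $L_-\vp_0=0$, and a positive eigenfunction is the simple ground state.

(b) On odd and even functions, $L_+$ is the Dirichlet and the Neumann operator on $(0,T)$, respectively. By Sturm's theorem \cite[Chapter 5]{T}, the eigenvalues of each are simple, and the $j$-th eigenfunction, $j=0,1,\dots$, has exactly $j$ zeros in $(0,T)$. Since $L_+\vp_0'=0$ and $\vp_0'<0$ on $(0,T)$, the lowest Dirichlet eigenvalue is $0$. Next, \eqref{ode} gives
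\begin{equation}\label{poly}
L_+[1]=1-6\vp_0^2,\qquad L_+[\vp_0^2]=2c-3\vp_0^2 .
\end{equation}
Hence $L_+[\vp_0^2-s]=(6s-3)(\vp_0^2-s)$ for both roots $s$ of $3s^2-2s+c=0$. These two Neumann eigenfunctions are monotone on $(0,T)$, so each has at most one zero there. Their eigenvalues $-1\pm2\sqrt{1-3c}$ are therefore the lowest two. As $c<\frac14$, one is negative and the other is positive.

(c) By \eqref{poly}, $L_+[1-2\vp_0^2]=1-4c$. Thus $(1-4c)L_+^{-1}[1]=1-2\vp_0^2=\vp_0''/\vp_0$, which is orthogonal to $\vp_0$.

(d) Let $n$ and $m$ be the mean values of $\vp_0^2$ and $\vp_0^{-2}$ over a period. Since $\vp_0$ is not constant, $mn>1$ by the Cauchy-Schwarz inequality. Also
$$
2T(1-2n)=\int_{-T}^T\frac{\vp_0''}{\vp_0}\,dx=\int_{-T}^T\Big(\frac{\vp_0'}{\vp_0}\Big)^2dx>0,
$$
so $m>1/n>2$. The function $\rho(x)=\int_0^x(\vp_0^{-2}-m)$ is odd and periodic, so
$$
y=\vp_0^{-1}-m\vp_0+\rho\vp_0'
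$$
is even and periodic. From \eqref{ode},
\begin{gather*}
L_+[\vp_0^{-1}]=2c\vp_0^{-3}-6\vp_0,\qquad L_+\vp_0=-4\vp_0^3,\\
L_+[\rho\vp_0']=-2\rho'\vp_0''-\rho''\vp_0'=(2m+2)\vp_0-4m\vp_0^3-2c\vp_0^{-3}.
\end{gather*}
Hence $L_+y=(2m-4)\vp_0$. An integration by parts now gives
$$
(2m-4)\dpr{L_+^{-1}\vp_0}{\vp_0}=\dpr{y}{\vp_0}
=\int_{-T}^T\Big(1-m\vp_0^2-\frac12\rho'\vp_0^2\Big)dx=T(1-mn)<0 .\qedhere
$$
\end{proof}

\subsection{The linearized operators}\label{sec:lin}
The map $F:H^2\to L^2$ is a real polynomial map that preserves evenness and satisfies $F(e^{i\theta}u)=e^{i\theta}F(u)$. Its derivative
$$
F'(u)v=-v''+v-4|u|^2v-2u^2\bar v
$$
is self-adjoint on $L^2$ with domain $H^2$. In particular, $M_0:=F'(\vp_0)$ acts by
$$
M_0(p+iq)=L_+p+iL_-q,\qquad p,q\ \text{real-valued}.
$$
Equation \eqref{LL} is $u_t=-iF(u)-\al u+ih$, which gives the linearization stated in the introduction. In the coordinates $(\Re v,\Im v)$, multiplication by $-i$ is the matrix $\cj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As usual, the spectrum of a real-linear operator is that of its complexification, in which both coordinates may take complex values.

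\section{The construction of the waves}

We prove Theorem \ref{thm:ex}. Since $a_0^2+b_0^2=1$, we may write $a_0+ib_0=e^{i\theta_0}$. Abbreviate
$$
g=L_+^{-1}[1],\qquad r=L_-^{-1}[b_0-\al_0\vp_0].
$$
Both functions are real, even and orthogonal to $\vp_0$; for $g$, this is Proposition \ref{prop:spec}(c).

\subsection{Existence}
Let $V=\{v\in H^2_{even}:v\perp i\vp_0\}$. By Proposition \ref{prop:spec}, $M_0$ maps $V$ isomorphically onto the orthogonal complement of $i\vp_0$ in $L^2_{even}$. For $h\neq0$, the function $e^{i\theta}(\vp_0+hv)$ solves \eqref{profile} exactly when
$$
G(h,v,\theta):=h^{-1}F(\vp_0+hv)-i\al_0(\vp_0+hv)-e^{-i\theta}=0 .
$$
Since $F(\vp_0)=0$, the first term is a polynomial in $(h,v)$, equal to $M_0v$ at $h=0$. So $G:\mathbf R\times V\times\mathbf R\to L^2_{even}$ is smooth, and
$$
G(0,v_0,\theta_0)=0\qquad\text{for}\quad v_0=a_0g-ir .
$$
The derivative of $G$ in $(v,\theta)$ at this point is $(v,t)\mapsto M_0v+t\,ie^{-i\theta_0}$. It is an isomorphism, because
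$$
\dpr{ie^{-i\theta_0}}{i\vp_0}=a_0\dpr{1}{\vp_0}\ne0 .
$$
The implicit function theorem yields smooth solutions $v(h)=v_0+O(h)$ and $\theta(h)=\theta_0+\theta_1h+O(h^2)$. The resulting wave is
\begin{equation}\label{wave}
\vp_\al=e^{i\theta(h)}(\vp_0+hv(h))=(a_0+ib_0)(1+i\theta_1h)\vp_0+h\,e^{i\theta_0}v_0+O(h^2).
\end{equation}

\subsection{The first order terms}
Multiplying out, we find $e^{i\theta_0}v_0=\Psi_1^0+i\Psi_2^0$. Thus \eqref{wave} is the same as \eqref{exp1}--\eqref{exp2}, provided that $\theta_1=-D_2^0/2$.

To check this, note that $v_0\perp\vp_0$, so $\|\vp_\al\|^2=\|\vp_0\|^2+O(h^2)$. By \eqref{balance}, the integral of $\Im\vp_\al$ then has no term of order $h$. In view of \eqref{wave}, this says
$$
a_0\big(\theta_1\dpr{1}{\vp_0}+b_0\dpr{g}{1}-\dpr{r}{1}\big)=0 .
$$
On the other hand, $4\vp_0^2g=(L_--L_+)g=L_-g-1$, so
$$
4\dpr{\vp_0^2g}{r}=\dpr{g}{b_0-\al_0\vp_0}-\dpr{1}{r}=b_0\dpr{g}{1}-\dpr{r}{1}.
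$$
Since $a_0\ne0$, we get $\theta_1=-4\dpr{\vp_0^2g}{r}/\dpr{1}{\vp_0}=-D_2^0/2$. This proves Theorem \ref{thm:ex}. \qed

\section{Stability analysis}

Put $w=e^{-i\theta_0}\vp_\al$. All that we need from Theorem \ref{thm:ex} is that $w$ is even and
\begin{equation}\label{w}
F(w)=i\al w+he^{-i\theta_0},\qquad w=\vp_0+O(h)\ \text{ in }H^2 .
\end{equation}
Let $M_h=F'(w)$ and $A_h=\cj M_h=-iM_h$. Then $\cj\cl_h=e^{i\theta_0}A_he^{-i\theta_0}$, so it suffices to find the spectrum of $A_h$. The difference $M_h-M_0$ is a bounded operator on $L^2$, of norm $O(h)$. The antisymmetric form $\om(u,v)=\dpr{iu}{v}$ satisfies
\begin{equation}\label{ham}
\om(A_hu,v)=\dpr{M_hu}{v}=-\om(u,A_hv),\qquad u,v\in H^2 .
\end{equation}
The even and the odd subspace of $L^2$ are invariant under $M_h$ and $A_h$. We let $X$ be either one and restrict all operators to $X$.

\subsection{The problem at $h=0$}
Define
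\begin{align*}
e&=i\vp_0,& f&=-L_+^{-1}\vp_0&&\text{in the even case},\\
e&=\vp_0',& f&=iL_-^{-1}\vp_0'&&\text{in the odd case}.
\end{align*}
In both cases $\Ker M_0=\spn[e]$ and $A_0f=e$. By \eqref{ham} and Proposition \ref{prop:spec},
\begin{equation}\label{ef}
\om(e,f)=\dpr{M_0f}{f}=
\begin{cases}
\dpr{L_+^{-1}\vp_0}{\vp_0}<0&\text{in the even case},\\
\dpr{L_-^{-1}\vp_0'}{\vp_0'}>0&\text{in the odd case}.
\end{cases}
\end{equation}
Therefore $X=E\oplus Y$, where
$$
E=\spn[e,f],\qquad Y=\{z\in X:\om(e,z)=\om(f,z)=0\}.
$$
Since $A_0E\subset E$, \eqref{ham} shows that $Y$ is invariant under $A_0$, and that $E$ and $Y$ are orthogonal for the form $\dpr{M_0\,\cdot}{\cdot}$, which we extend to $H^1$. Let $P_0$ be the projection onto $E$ along $Y$. The coefficient of $f$ in $P_0z$ is $\om(e,z)/\om(e,f)$, so
\begin{equation}\label{AP}
A_0P_0z=\frac{\om(e,z)}{\om(e,f)}\,e .
\end{equation}

\begin{lemma}\label{le:pos}
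There is $\delta>0$ such that $\dpr{M_0z}{z}\ge\delta\|z\|^2$ for all $z\in Y\cap H^1$.
\end{lemma}

\begin{proof}
The form is nonnegative on $Y\cap H^1$. In the odd case this holds because $M_0\ge0$. In the even case, a negative vector in $Y$ would span a negative definite plane together with $f$, whereas $M_0$ has only one negative eigenvalue.

Let $\delta\ge0$ be the infimum of the form over the $z\in Y\cap H^1$ with $\|z\|=1$. It is attained at some $z$, because $H^1$ embeds compactly in $L^2$. Suppose $\delta=0$. By the Cauchy-Schwarz inequality for nonnegative forms, $z$ is $M_0$-orthogonal to $Y\cap H^1$. It is also $M_0$-orthogonal to $E$. Hence $z\in\Ker M_0\subset E$, which contradicts $E\cap Y=\{0\}$.
\end{proof}

\subsection{Reduction to a plane}
The operator $A_h$ is a bounded perturbation of the skew-adjoint operator $-\cj\p_x^2$, so it has compact resolvent. Its spectrum thus consists of isolated eigenvalues of finite multiplicity. Since $A_0$ is nilpotent on $E$ and injective on $Y$, the Riesz projection of $A_0$ at the eigenvalue $0$ is $P_0$.

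Fix a circle $\Gamma$ centered at $0$, with no other eigenvalue of $A_0$ on or inside it. By the Neumann series, $(\mu-A_h)^{-1}=(\mu-A_0)^{-1}+O(h)$ uniformly on $\Gamma$. Let $P_h$ be the Riesz projection of $A_h$ for $\Gamma$. It is a real operator that commutes with $A_h$, and the spectra of $A_h$ on $\Ran P_h$ and on $\Ker P_h$ are the parts of $\si(A_h)$ inside and outside $\Gamma$ \cite[Section III.6]{K}. Integrating the resolvent, and $\mu$ times the resolvent, over $\Gamma$ gives
\begin{equation}\label{P}
P_h=P_0+O(h),\qquad A_hP_h=A_0P_0+O(h)
\end{equation}
in operator norm. In particular, $P_h$ has rank two for small $h$.

\begin{lemma}\label{le:plane}
For small $h$, the following hold.
\begin{enumerate}
\item[(a)] There is a real number $\nu=\nu(h)$ such that $A_h$ has characteristic polynomial $\mu^2-\nu$ on $\Ran P_h$. In particular, $A_h^2P_h=\nu P_h$.
\item[(b)] The spectrum of $A_h$ on $\Ker P_h$ is purely imaginary.
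\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e_h=P_he$ and $f_h=P_hf$. By \eqref{ef} and \eqref{P}, $\om(e_h,f_h)\ne0$, so these vectors form a basis of $\Ran P_h$. If $\tau$ is the trace of $A_h$ on this plane, then
$$
\tau\,\om(e_h,f_h)=\om(A_he_h,f_h)+\om(e_h,A_hf_h)=0
$$
by \eqref{ham}. So $\tau=0$, and we take $-\nu$ to be the determinant. The last claim is the Cayley-Hamilton theorem.

(b) Let $z\in\Ker P_h\cap H^2$ and $z_0=P_0z=(P_0-P_h)z$. Then $\|z_0\|\le Ch\|z\|$ and $z-z_0\in Y$. We use the $M_0$-orthogonality of $E$ and $Y$, Lemma \ref{le:pos}, and the boundedness of $M_0$ on $E$ to get
$$
\dpr{M_hz}{z}\ge\delta\|z-z_0\|^2-C\|z_0\|^2-Ch\|z\|^2\ge\frac\delta2\|z\|^2 .
$$
This positivity passes to the complexification of $\Ker P_h$, whose Hermitian product we denote by $(\cdot,\cdot)$. If $z\neq0$ lies in that space and $\cj M_hz=\mu z$, then the skew-symmetry of $\cj$ gives
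$$
0=\Re(\cj M_hz,M_hz)=(\Re\mu)\,(z,M_hz).
$$
Hence $\Re\mu=0$.
\end{proof}

\subsection{The critical eigenvalues: proof of Theorem \ref{thm:st}}
The function $w$ is smooth, by \eqref{w}. Differentiating \eqref{w} in $x$ gives $M_hw'=i\al w'$. Differentiating $F(e^{i\theta}w)=e^{i\theta}F(w)$ at $\theta=0$ gives $M_h(iw)=iF(w)$. Multiplying both relations by $-i$ and using \eqref{w}, we obtain the exact identities
\begin{equation}\label{sym}
(A_h-\al)\,w'=0,\qquad (A_h-\al)(iw)=he^{-i\theta_0}.
\end{equation}

\subsubsection{The odd subspace}
The function $w'$ is odd and nonzero, so $\al>0$ is an eigenvalue of $A_h$. By Lemma \ref{le:plane}, $\nu=\al^2$. Thus $\pm\al$ are simple eigenvalues, and the rest of the odd spectrum is purely imaginary.

\subsubsection{The even subspace}
Apply $(A_h+\al)P_h$ to the second identity in \eqref{sym}. By Lemma \ref{le:plane}(a),
$$
(\nu-\al^2)\,P_h(iw)=h\,(A_h+\al)P_h\,e^{-i\theta_0}.
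$$
Here $P_h(iw)=e+O(h)$ and $\al=O(h)$. By \eqref{P} and \eqref{AP}, the right-hand side is
$$
h\,\frac{\om(e,e^{-i\theta_0})}{\om(e,f)}\,e+O(h^2),
\qquad\text{with}\quad
\om(e,e^{-i\theta_0})=-a_0\dpr{1}{\vp_0}=-\si_0\|\vp_0\|^2 .
$$
Pairing both sides with $e$ and using \eqref{ef}, we arrive at
\begin{equation}\label{nu}
\nu=\frac{\si_0\|\vp_0\|^2}{-\dpr{L_+^{-1}\vp_0}{\vp_0}}\,h+O(h^2).
\end{equation}
By Proposition \ref{prop:spec}(d), the real number $\nu$ has the sign of $\si_0$ for small $h>0$.

\subsubsection{Conclusion}
If $\si_0<0$, then the even spectrum of $A_h$ is purely imaginary. If $\si_0>0$, it is purely imaginary except for the two simple real eigenvalues $\pm\sqrt\nu=\pm\mu_0\sqrt h+O(h^{3/2})$, and $\sqrt\nu>\al$ for small $h$. In both cases $\pm\al$ are not in the even spectrum. Taking the union with the odd spectrum and subtracting $\al$ gives all the assertions of Theorem \ref{thm:st}. \qed

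\end{document}
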